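\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Div{\operatorname{div}}
\def\bd{\partial_*\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{On the classification of constant mean curvature graphs over a strip
and other unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify by their boundary flux the graphs of nonzero constant mean curvature
over an arbitrary simply connected planar domain, and in particular we determine
all such graphs over the strip of Finn's conjecture.
\end{abstract}

\section{Introduction}

The lower half of a horizontal circular cylinder of radius one is a graph of mean
curvature $1/2$ over the strip $S:=\R\times\,]-1,1[$. It remains so when the axis
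is tilted, and no wider strip carries a graph with this mean curvature. These
cylinders are the simplest solutions of
\begin{equation}\label{eq:cmc}
\Div Tu=1,\qquad Tu:=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}},
\end{equation}
over an unbounded domain. Up to a homothety and a reflection, every graph of
constant mean curvature $H\neq0$ satisfies (\ref{eq:cmc}).

Finn \cite{F1} showed that over the largest possible disc the only solution is a
hemisphere, although no boundary condition is imposed. He conjectured that,
likewise, the cylinders are the only solutions over $S$ (see \cite{H}). In 1990,
Wang \cite{W} and Collin \cite{C} constructed other solutions. This left open the
problem of describing all of them.

A closely related question is the capillary problem without gravity, in which one
prescribes $\langle Tu,n\rangle=\cos\theta$ along the boundary. Here $n$ is the
exterior normal and $\theta$ is the contact angle. For bounded domains, the work
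of Concus and Finn \cite{CF}, Giusti \cite{G1} and Finn \cite{F2} provides a
complete theory. For unbounded domains, Finn and Hwang \cite{FH} proved uniqueness
when gravity is positive. Without gravity uniqueness can fail, and generalized
solutions in the sense of \cite{G2} may take infinite values. Tam \cite{T} proved
that the solutions over a strip with constant contact angle are cylinders, and
Hwang \cite{H} simplified and extended his theorem. The Dirichlet problem over
strips is studied in \cite{Lo,M2}, and recent rigidity theorems \cite{CFMMR,LS}
treat the case in which both the height and the angle are prescribed.

We deal with both questions by means of the {\em conjugate function} $\psi_u$ of a
solution $u$. On a simply connected domain $\Omega$ it is defined, up to a
constant, by
\[
d\psi_u=\frac{u_x\,dy-u_y\,dx}{\sqrt{1+|\nabla u|^2}}+y\,dx .
\]
Unlike $u$, it always has boundary values. They are defined on the inner boundary
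$\bd$, which is the usual boundary when $\Omega$ is locally Lipschitz. They record
the contact angle, and also the flux of $Tu$ through each end of $\Omega$.

Writing $L$ for length, our main results are these.

\begin{quote}
{\bf Theorem I:} {\em Let $\Omega\neq\R^2$ be a simply connected domain. A function
$f:\bd\to\R$ is the boundary value of a conjugate function of a solution of
(\ref{eq:cmc}) if and only if
\[
f(\gamma_1)-f(\gamma_0)<L(\gamma)+\int_\gamma y\,dx
\]
for every path $\gamma$ of finite length that runs inside $\Omega$ from a boundary
point $\gamma_0$ to a boundary point $\gamma_1$. In that case the solution is
unique up to an additive constant.}

{\bf Theorem II:} {\em The formulae $a(x)=\psi_u(x,1)$, $b(x)=-\psi_u(x,-1)$ define
a bijection between the solutions of (\ref{eq:cmc}) over $S$, up to additive
constants, and the pairs of nondecreasing functions $a,b:\R\to\R$, up to
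$(a,b)\sim(a+c,b-c)$, which satisfy $|a+b|<\pi/2$ and
\[
\max\{a(x+\ell)-a(x),\;b(x+\ell)-b(x)\}<
\int_0^\ell\Big(1+\sqrt{1-s^2/4}\Big)ds
\]
for all $x\in\R$ and $0<\ell\leq2$.}
\end{quote}

Theorem I assumes nothing about the regularity of the boundary, the shape or
number of the ends, or the growth of $u$ and $\nabla u$. As far as we know, no
existence criterion or uniqueness theorem of this generality was available. It
solves the capillary problem with $H\neq0$ and measurable contact angle over every
unbounded, simply connected, locally Lipschitz domain. The solutions are
parametrized by an explicit convex set of fluxes, and there is at most one if the
boundary is connected (Corollary \ref{co:cap}). Tam's theorem extends to periodic
channels (Corollary \ref{co:per}). Theorem II shows exactly how Finn's conjecture
fails: every solution over $S$ has a limit slope at each end, and it is a cylinder
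precisely when the two slopes agree (Corollary \ref{co:slope}).

Theorem I has no literal analogue for $H=0$, and we do not treat that case.

The background we need consists of the curvature estimate for stable surfaces
\cite{RST} and the interior regularity of minimizers of bounded variation
\cite{Ge,G1}. The graph of $\psi_u$ is a maximal surface in the Lorentzian
Heisenberg space \cite{Le}, and the inequality in Theorem I is an acausality
condition on its boundary. Limits of maximal graphs in Minkowski space degenerate
along lightlike segments \cite{BS}, and their gradients can be controlled there
through curvature estimates for the conjugate minimal graphs
\cite[Section 5]{FL}. We use the same technique. The role of the segments is
played by the circular lines of divergence of Mazet \cite{M1}; see also Spruck
\cite{Sp}.

The main step is a comparison principle with no condition at infinity. The
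difference of two conjugate functions with equal boundary values is bounded, so
after translating and passing to a limit it attains its supremum. A line of
divergence through a maximum point would carry the maximum to the boundary.
Hence there is no such line, and the strong maximum principle applies. For $H=0$,
a uniqueness theorem for bounded maximal graphs was obtained by Mazet \cite{M3}.

Section \ref{sec:pre} fixes the notation and recalls the known results, and
Section \ref{sec:ex} describes the model examples. Sequences of solutions are
studied in Section \ref{sec:seq}. Section \ref{sec:flux} contains the comparison
principle and the existence theorem. Theorems I and II and their consequences are
proved in Section \ref{sec:class}.

\section{Notations and Preliminaries}\label{sec:pre}

A {\em domain} is a nonempty open connected set $\Omega\subsetneq\R^2$, and a
{\em path} is a Lipschitz map $\gamma:[0,1]\to\R^2$. We denote by
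$\widehat\Omega$ the completion of $\Omega$ for its inner distance, and call
$\bd:=\widehat\Omega\setminus\Omega$ the {\em inner boundary}.

A {\em crossing} is a path, not necessarily simple, with
$\gamma(]0,1[)\subset\Omega$ and $\gamma(0),\gamma(1)\in\partial\Omega$. Any path
with $\gamma(]0,1[)\subset\Omega$ has well defined endpoints
$\gamma_0,\gamma_1\in\widehat\Omega$. Conversely, two distinct points of
$\widehat\Omega$ at distance less than $\varepsilon$ are joined by such a path of
length less than $\varepsilon$. A {\em unit arc} is a crossing that runs
counterclockwise along a circle of radius one and has length at most $\pi$.

Given $h\in\R$, an {\em $h$-solution} is a ${\cal C}^2$ (hence smooth) function
with $\Div Tu=h$. A {\em solution} is a $1$-solution. To a vector field
$X=(X_1,X_2)$ we associate the form $X_1dy-X_2dx$. Its integral along a path is
the flux of $X$ towards the right hand side. The form associated to $Tu$ is
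written $\omega_u$. For an $h$-solution,
\begin{equation}\label{eq:flux}
|\omega_u|=|Tu|<1,\qquad d\omega_u=h\,dx\wedge dy .
\end{equation}
By Stokes' theorem, the domain of a solution contains no closed disc of radius
$2$. That is,
\begin{equation}\label{eq:heinz}
\operatorname{dist}(p,\partial\Omega)\leq2\quad\mbox{for all }p\in\Omega .
\end{equation}

Set $\lambda:=-y\,dx$, so that $d\lambda=dx\wedge dy$. If $u$ is a solution on a
simply connected domain, its conjugate function satisfies
$d\psi_u=\omega_u-\lambda$. It extends to $\widehat\Omega$, and on each bounded
subset of $\widehat\Omega$ it is Lipschitz with a constant independent of $u$.

\begin{definition}
For a function $f:\bd\to\R$ and a crossing $\gamma$, put
\[
\Phi_f(\gamma):=f(\gamma_1)-f(\gamma_0)+\int_\gamma\lambda .
\]
We call $f$ {\em admissible} if $\Phi_f(\gamma)<L(\gamma)$ for every crossing, and
{\em weakly admissible} if $\Phi_f(\gamma)\leq L(\gamma)$ for every crossing.
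\end{definition}

If $f=\psi_u|_{\bd}$, then $\Phi_f(\gamma)=\int_\gamma\omega_u$, and $f$ is
admissible by (\ref{eq:flux}).

We use the standard fact that $h$-solutions with bounded $h$ and locally bounded
gradients are, up to additive constants, precompact for smooth convergence on
compact sets. We also need the next two results. The first applies to graphs,
since the vertical component of their upward normal is a positive Jacobi
function.

\begin{theorem}[\cite{RST}]\label{th:curv}
There is a universal constant $K$ such that every two-sided, strongly stable
surface $\Sigma$ of constant mean curvature in $\R^3$ satisfies
$|A|(p)\leq K/\min\{1,\operatorname{dist}_\Sigma(p,\partial\Sigma)\}$, where $A$ is
the second fundamental form.
\end{theorem}

\begin{theorem}[\cite{Ge,G1}]\label{th:reg}
If $u\in BV(D)$ minimizes $\int\sqrt{1+|Du|^2}+h\int u$ under perturbations with
compact support in the planar domain $D$, then $u$ is an $h$-solution in $D$.
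\end{theorem}

The following is a form of the classical existence theorem for bounded domains
\cite{G1,F2}.

\begin{lemma}\label{lem:bounded}
Let $D$ be a smooth Jordan domain and let $\eta$ be a smooth $1$-form on
$\overline D$ with $|\eta|<1$ and $d\eta=h\,dx\wedge dy$. Then there are an
$h$-solution $u$ on $D$ and a $2$-Lipschitz function $w:\R^2\to\R$, vanishing
outside $D$, such that $\omega_u=\eta+dw$ on $D$.
\end{lemma}

\begin{proof}
Let $X$ be the vector field associated to $\eta$, and consider on $BV(D)$
\[
{\cal J}(u)=\int_D\sqrt{1+|Du|^2}-\int_D\langle X,Du\rangle .
\]
This functional is invariant under the addition of constants and is bounded below
by $(1-\max|X|)\,|Du|(D)$. It is lower semicontinuous because its integrand is
continuous, nonnegative and convex in the gradient. So it has a minimizer $u$.

Since $\Div X=h$, Theorem \ref{th:reg} shows that $u$ is an $h$-solution. The first
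variation gives $\int_D\langle Tu-X,\nabla\varphi\rangle=0$ for all
$\varphi\in{\cal C}^\infty(\R^2)$. This says that $\omega_u-\eta$, extended by
zero, is weakly closed on $\R^2$. It is therefore the differential of a
$2$-Lipschitz function. That function is constant on the connected set
$\R^2\setminus\overline D$, and we take the constant to be zero.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $u,v$ be solutions on a disc and let $dw=\omega_u-\omega_v$. If $w$ attains its
maximum at an interior point, then $w$ is constant.
\end{lemma}

\begin{proof}
We have $\nabla u=G(Tu)$, where $G(\xi)=\xi/\sqrt{1-|\xi|^2}$ has positive definite
symmetric differential on the unit disc. Hence $\nabla(u-v)=B(Tu-Tv)$ for a smooth
field $B$ of positive definite symmetric matrices. If $J$ is the rotation by
$\pi/2$, then $\nabla w=J(Tu-Tv)$. Therefore
$\Div(JBJ^{-1}\nabla w)=\Div(J\nabla(u-v))=0$, and the strong maximum principle
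applies.
\end{proof}

\section{Basic examples}\label{sec:ex}

For $\mu\in\R$, the cylinder of slope $\mu$ is the graph over $S$ of
\[
u(x,y)=\mu x-\sqrt{1+\mu^2}\,\sqrt{1-y^2}.
\]
Putting $c=\mu/\sqrt{1+\mu^2}\in\,]-1,1[$, we find
\[
Tu=\big(c\sqrt{1-y^2},\,y\big),\qquad \psi_u=c\int_0^y\sqrt{1-s^2}\,ds .
\]
In the notation of Theorem II, $a=b=c\pi/4$. All the cylinders have contact angle
zero, and they are distinguished by their flux $a+b=c\pi/2$ along the strip. As
$\mu\to+\infty$ the graphs diverge, but the conjugate functions converge. In the
limit, $Tu$ becomes the exterior normal of the unit semicircles that go from
$(x,-1)$ to $(x,1)$ counterclockwise. Proposition \ref{pro:div} shows that this
behaviour is typical.

When $H=0$, the functions $u=\mu x$ on the half plane $\{y>0\}$ all have zero flux
through every crossing. Thus a minimal graph need not be determined by its
boundary flux.

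\section{Some results on sequences of graphs}\label{sec:seq}

In this section $U\subset\R^2$ is open, $h_k\to1$, and $u_k$ is an $h_k$-solution.
We assume that each compact subset of $U$ lies in the domain of $u_k$ for large
$k$. The next proposition is essentially Mazet's description of the lines of
divergence \cite{M1}. We prove it because we need moving base points and varying
mean curvature.

\begin{proposition}\label{pro:div}
Suppose that $q_k\to p\in U$ and $Tu_k(q_k)\to e$.
\begin{enumerate}
\item[(a)] If $|e|<1$, the gradients $\nabla u_k$ are uniformly bounded near $p$.
\item[(b)] If $|e|=1$, let $C$ be the component of $\{q\in U:|q-(p-e)|=1\}$ that
contains $p$, oriented counterclockwise. Then
\begin{equation}\label{eq:null}
\lim_{k\to\infty}\int_\sigma\omega_{u_k}=L(\sigma)
\quad\mbox{for every compact subarc }\sigma\subset C .
\end{equation}
Moreover $L(C)\leq\pi$, so that $C$ has two endpoints, both in $\partial U$.
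\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma_k$ be the graph of $u_k-u_k(q_k)$, with unit normal
\[
N_k=\big(Tu_k,\,-(1+|\nabla u_k|^2)^{-1/2}\big).
\]
Note that $\Div_{\Sigma_k}N_k=h_k$. By Theorem \ref{th:curv}, for large $k$ a
neighbourhood of $(q_k,0)$ in $\Sigma_k$ is a graph with uniform ${\cal C}^2$ bounds
over a disc of radius $2\delta$ in its tangent plane. Here $\delta>0$ depends only
on a lower bound for the distance from $p$ to $\R^2\setminus U$.

If $|e|<1$, these tangent planes stay away from the vertical. A smaller piece of
$\Sigma_k$ is then a graph of bounded slope over a fixed disc centered at $p$,
which proves (a).

Assume that $|e|=1$, and let $n$ be the exterior unit normal of the circle
containing $C$.

\begin{quote}
{\bf Claim 1:} {\em Equation (\ref{eq:null}) holds.}
\end{quote}

By Schauder estimates, a subsequence of the above pieces converges smoothly to a
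surface $\Sigma$ through $(p,0)$. Its normal $N$ satisfies $\Div_\Sigma N=1$ and
$N(p,0)=(e,0)$. The third component $N_3$ is nonpositive, vanishes at $(p,0)$ and
solves $\Delta N_3+|A|^2N_3=0$. So $N_3\equiv0$ by the strong maximum principle.
Thus $\Sigma$ lies in the vertical cylinder over the unit circle centered at
$p-e$. Since this limit is independent of the subsequence, the whole sequence
converges.

Let $\sigma\subset C$ be a compact subarc within distance $\delta$ of $p$. There
are curves in $\Sigma_k$ converging smoothly to $\sigma\times\{0\}$. Their
projections $\sigma^k$ converge to $\sigma$ in ${\cal C}^1$, and
$Tu_k\circ\sigma^k\to n\circ\sigma$ uniformly. Therefore
$\int_{\sigma^k}\omega_{u_k}\to L(\sigma)$. Stokes' theorem on the linear homotopy
from $\sigma^k$ to $\sigma$, together with (\ref{eq:flux}), gives
$\int_{\sigma^k}\omega_{u_k}-\int_\sigma\omega_{u_k}\to0$. This proves
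(\ref{eq:null}) for $\sigma$.

We have also found, for each $p'\in\sigma$, points $q_k'\to p'$ with
$Tu_k(q_k')\to n(p')$. The argument can therefore be repeated at $p'$. As $\delta$
is uniform on compact subsets of $U$, finitely many steps cover any compact subarc
of $C$.

\begin{quote}
{\bf Claim 2:} {\em $L(C)\leq\pi$.}
\end{quote}

Use polar coordinates $(r,\vartheta)$ centered at $p-e$, and suppose that $C$
contains the arc $\sigma=\{r=1,\ 0\leq\vartheta\leq\ell\}$ with $\pi<\ell<2\pi$.
Put $\varphi=\sin(\pi\vartheta/\ell)$. For small $t>0$, let $\sigma^t\subset U$ be
the arc $r=1+t\varphi(\vartheta)$. By (\ref{eq:flux}),
\[
L(\sigma^t)\geq\int_{\sigma^t}\omega_{u_k}
=\int_\sigma\omega_{u_k}
+h_k\int_0^\ell\Big(t\varphi+\frac{t^2}2\varphi^2\Big)d\vartheta .
\]
On the other hand,
\[
L(\sigma^t)=\ell+\int_0^\ell\Big(t\varphi+\frac{t^2}2\varphi'^2\Big)d\vartheta
+O(t^3).
\]
Letting $k\to\infty$ and then $t\to0$, we obtain
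$\int\varphi'^2\geq\int\varphi^2$. This means $\ell\leq\pi$, a contradiction.
\end{proof}

\begin{corollary}\label{co:limit}
Suppose that $U=\Omega$ is a simply connected domain, and that a continuous
function $\psi:\widehat\Omega\to\R$ satisfies
\begin{equation}\label{eq:lim}
\lim_{k\to\infty}\int_\sigma\omega_{u_k}
=\psi(\sigma_1)-\psi(\sigma_0)+\int_\sigma\lambda
\end{equation}
for every path $\sigma$ contained in $\Omega$. Put $f=\psi|_{\bd}$, and assume that
$\Phi_f(C)<L(C)$ for every unit arc $C$. Then, up to additive constants, a
subsequence of $\{u_k\}$ converges smoothly on compact sets to a solution with
conjugate function $\psi$.
\end{corollary}

\begin{proof}
Suppose that the gradients are unbounded on some compact set. Proposition
\ref{pro:div}(b), applied to a subsequence, gives a unit arc $C$ satisfying
(\ref{eq:null}). Exhausting $C$ by compact subarcs in (\ref{eq:lim}), we get
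$\Phi_f(C)=L(C)$, contrary to the hypothesis. So a subsequence converges to a
solution $u$, and (\ref{eq:lim}) gives $d\psi=\omega_u-\lambda$.
\end{proof}

\section{Graphs with prescribed boundary flux}\label{sec:flux}

Throughout this section $\Omega$ is a simply connected domain.

\subsection{The comparison principle}

\begin{theorem}\label{th:comp}
Let $u,v$ be solutions on $\Omega$. If $\psi_u\leq\psi_v$ on $\bd$, then
$\psi_u\leq\psi_v$ on $\Omega$.
\end{theorem}

\begin{proof}
Define $w=\max\{\psi_u-\psi_v,0\}$ on $\Omega$ and $w=0$ elsewhere. We have
$|d(\psi_u-\psi_v)|<2$, and $w$ tends to zero along any segment in $\Omega$ that
ends on $\partial\Omega$. Hence $w$ is $2$-Lipschitz on $\R^2$. By
(\ref{eq:heinz}), $w$ has a zero in every closed disc of radius $2$, so
$M:=\sup w\leq4$.

Suppose that $M>0$ and take points $p_k$ with $w(p_k)\to M$. Set
\[
u_k=u(\cdot+p_k),\qquad v_k=v(\cdot+p_k),\qquad w_k=w(\cdot+p_k).
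\]
Along a subsequence, $w_k$ converges locally uniformly on $\R^2$ to a function
$w_\infty$ with $0\leq w_\infty\leq M$. Put
\[
U=\{w_\infty>0\},\qquad Z=\{w_\infty=M\}\subset U .
\]
The closed set $Z$ contains the origin. It is not all of $\R^2$, because $w_\infty$
still has zeros. On any compact subset of $U$ we have $w_k>0$ for large $k$. There
$u_k$ and $v_k$ are defined, and
\begin{equation}\label{eq:diff}
dw_k=\omega_{u_k}-\omega_{v_k}.
\end{equation}
Thus Section \ref{sec:seq} applies to both sequences on $U$.

\begin{quote}
{\bf Claim:} {\em Every $p\in Z$ has a neighbourhood on which $\nabla u_k$ and
$\nabla v_k$ are uniformly bounded for large $k$.}
\end{quote}

Suppose that this fails for $\{u_k\}$. Along a subsequence there are points
$q_k\to p$ such that $Tu_k(q_k)$ tends to a unit vector. Let $C$ be the arc given
by Proposition \ref{pro:div}(b). If $\sigma\subset C$ runs from $p$ to a later
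point $p'$, then (\ref{eq:null}), (\ref{eq:diff}) and $|\omega_{v_k}|<1$ give
\[
w_\infty(p')-w_\infty(p)
=\lim_{k\to\infty}\int_\sigma(\omega_{u_k}-\omega_{v_k})\geq0 .
\]
So $w_\infty=M$ from $p$ up to the final endpoint of $C$. But that endpoint lies in
$\partial U$, where $w_\infty=0$. This is a contradiction.

If the claim fails for $\{v_k\}$, take the corresponding arc $C$, and let $\sigma$
run from an earlier point $p'$ to $p$. Now $w_\infty(p)-w_\infty(p')\leq0$, and we
reach the same contradiction at the initial endpoint of $C$. The claim is proved.

Fix $p\in Z$. By the claim, on a disc centered at $p$ subsequences of $u_k-u_k(p)$
and $v_k-v_k(p)$ converge smoothly to solutions $u_\infty$ and $v_\infty$. They
satisfy $dw_\infty=\omega_{u_\infty}-\omega_{v_\infty}$, so Lemma \ref{lem:strong}
gives $w_\infty\equiv M$ on this disc. Hence $Z$ is open, which contradicts the
connectedness of $\R^2$. Therefore $M=0$.
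\end{proof}

\subsection{The existence of solutions}

\begin{theorem}\label{th:exist}
Let $f:\bd\to\R$ be weakly admissible, and assume that $\Phi_f(C)<L(C)$ for every
unit arc $C$. Then there is a solution $u$ on $\Omega$ with $\psi_u|_{\bd}=f$.
\end{theorem}

\begin{proof}
Write $E(\alpha)=L(\alpha)-\int_\alpha\lambda$ for a path $\alpha$.

\begin{quote}
{\bf Claim:} {\em $f$ has a continuous extension $\chi$ to $\widehat\Omega$ that is
locally Lipschitz in $\Omega$ and satisfies $|d\chi+\lambda|\leq1$ almost
everywhere.}
\end{quote}

For $p\in\Omega$, let $\chi(p)$ be the infimum of $f(\alpha_0)+E(\alpha)$ over all
paths $\alpha$ that run inside $\Omega$ from $\bd$ to $p$. Let $\beta$ run inside
$\Omega$ from $p$ to $\bd$. Then $\alpha$ followed by $\beta$ is a crossing, and
weak admissibility gives $\chi(p)\geq f(\beta_1)-E(\beta)$. Taking for $\alpha$ the
reverse of $\beta$ gives an upper bound. Together they read
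\[
\Big|\chi(p)-f(\beta_1)-\int_\beta\lambda\Big|\leq L(\beta).
\]
Thus $\chi$ is finite and has boundary values $f$. By its definition,
$\chi(\sigma_1)-\chi(\sigma_0)\leq E(\sigma)$ for every path $\sigma$ in $\Omega$.
This gives the remaining assertions of the claim.

Exhaust $\Omega$ by smooth Jordan domains $D_k$ with $\overline{D_k}\subset\Omega$,
and choose $h_k\in\,]0,1[$ with $h_k\to1$. Let $\chi_k$ be the convolution of $\chi$
with a radial mollifier whose radius is less than both $1/k$ and
$\operatorname{dist}(D_k,\partial\Omega)$. Such a convolution leaves $\lambda$
unchanged. Hence $\eta_k:=h_k(d\chi_k+\lambda)$ is smooth on $\overline{D_k}$, with
$|\eta_k|\leq h_k$ and $d\eta_k=h_k\,dx\wedge dy$.

Lemma \ref{lem:bounded} provides $h_k$-solutions $u_k$ on $D_k$ with
$\omega_{u_k}=\eta_k+dw_k$, where $w_k$ is $2$-Lipschitz on $\R^2$ and vanishes
outside $\Omega$. A subsequence of $\{w_k\}$ converges locally uniformly to a
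function $w$ with these same two properties. Then $\psi=\chi+w$ has boundary
values $f$ and satisfies (\ref{eq:lim}). Corollary \ref{co:limit} gives the
solution.
\end{proof}

\section{The Classification Theorems}\label{sec:class}

From now on, solutions that differ by a constant are identified. The next result
contains Theorem I.

\begin{theorem}[Classification over a simply connected domain]\label{th:main}
Let $\Omega$ be a simply connected domain. The map $u\mapsto\psi_u|_{\bd}$ is a
bijection from the solutions on $\Omega$ onto the admissible functions modulo
constants. If admissible functions $f_k$ converge pointwise to an admissible
function $f$, then the corresponding solutions converge smoothly on compact sets.
\end{theorem}

\begin{proof}
We saw in Section \ref{sec:pre} that $\psi_u|_{\bd}$ is admissible, and the map is
onto by Theorem \ref{th:exist}. If $\psi_u=\psi_v$ on $\bd$, then two applications
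of Theorem \ref{th:comp} give $\psi_u=\psi_v$ on $\Omega$. Hence $Tu=Tv$, and
$u-v$ is constant.

For the last assertion, let $\psi_k$ be the conjugate function with boundary
values $f_k$. These functions are uniformly Lipschitz on bounded subsets of
$\widehat\Omega$. So every subsequence has a further subsequence converging
pointwise on $\widehat\Omega$ to a continuous function with boundary values $f$.
Corollary \ref{co:limit} and uniqueness finish the proof.
\end{proof}

Suppose now that the simply connected domain $\Omega$ is unbounded and locally
Lipschitz. Then $\bd=\partial\Omega$ is a union of proper open arcs $\Gamma_j$,
$j\in I$, which we orient with $\Omega$ on the left. Let
$\theta:\partial\Omega\to[0,\pi]$ be measurable. As usual, a solution $u$ has
{\em contact angle} $\theta$ if
\[
\int_\Omega\big(\langle Tu,\nabla\varphi\rangle+\varphi\big)
=\int_{\partial\Omega}\varphi\cos\theta\,ds
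\qquad\mbox{for all }\varphi\in{\cal C}^\infty_c(\R^2).
\]
The left hand side equals
$\int_\Omega d(\varphi\,\omega_u)=\int_{\partial\Omega}\varphi\,(d\psi_u+\lambda)$.
So the condition is equivalent to
\begin{equation}\label{eq:angle}
d\psi_u=\cos\theta\,ds-\lambda\quad\mbox{along each }\Gamma_j .
\end{equation}
Fix a primitive $g$ of $\cos\theta\,ds-\lambda$ on $\partial\Omega$.

\begin{corollary}\label{co:cap}
The solutions with contact angle $\theta$ are in bijection with the families
$(c_j)_{j\in I}$ of real numbers, modulo a common constant, such that
\[
c_j-c_i<L(\gamma)-\Phi_g(\gamma)
\]
for all $i,j\in I$ and all crossings $\gamma$ from $\Gamma_i$ to $\Gamma_j$. In
particular, if $\partial\Omega$ is connected there is at most one solution, and it
exists if and only if $g$ is admissible.
\end{corollary}

\begin{proof}
Equation (\ref{eq:angle}) says that $\psi_u=g+c_j$ on $\Gamma_j$ for some constants
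$c_j$. Apply Theorem \ref{th:main}.
\end{proof}

If a simple crossing $\gamma$ cuts off a bounded region $R$ on its left, then
\[
\Phi_g(\gamma)=\operatorname{Area}(R)
-\int_{\partial R\cap\partial\Omega}\cos\theta\,ds .
\]
For such a crossing, the inequality in Corollary \ref{co:cap} is the necessary
condition of Concus and Finn \cite{CF}.

\begin{corollary}\label{co:per}
Suppose that $\partial\Omega=\Gamma_1\cup\Gamma_2$, and that $\Omega$, $\Gamma_1$,
$\Gamma_2$ and $\theta$ are invariant under the translation by a vector $\tau$.
Then $u(\cdot+\tau)-u$ is constant for every solution $u$ with contact angle
$\theta$.
\end{corollary}

\begin{proof}
The function $u(\cdot+\tau)$ is a solution with the same contact angle. By
(\ref{eq:angle}), the number $c=\int_{\gamma+\tau}\omega_u-\int_\gamma\omega_u$ is
the same for all crossings $\gamma$ from $\Gamma_1$ to $\Gamma_2$. Iterating, we get
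$k|c|\leq2L(\gamma)$ for every positive integer $k$. Hence $c=0$, and Theorem
\ref{th:main} applies.
\end{proof}

For a straight strip and a constant angle, this gives $u=\mu x+u(0,y)$, which is
Tam's theorem. We now prove Theorem II. Writing $\ell=2\sin\alpha$ with
$0<\alpha\leq\pi/2$, put
\[
m(\ell):=\int_0^\ell\Big(1+\sqrt{1-s^2/4}\Big)ds
=\ell+\alpha+\sin\alpha\cos\alpha .
\]

\begin{theorem}[Classification over the strip]\label{th:strip}
Given $a,b:\R\to\R$, define $f(x,1)=a(x)$ and $f(x,-1)=-b(x)$. There is a solution
$u$ on $S$ with $\psi_u|_{\partial S}=f$ if and only if:
\begin{enumerate}
\item[(i)] $a$ and $b$ are nondecreasing;
\item[(ii)] $|a(x)+b(x)|<\pi/2$ for all $x$;
\item[(iii)] $a(x+\ell)-a(x)<m(\ell)$ and $b(x+\ell)-b(x)<m(\ell)$ for all $x$ and
all $0<\ell\leq2$.
\end{enumerate}
The solution is unique.
\end{theorem}

\begin{proof}
Uniqueness is part of Theorem \ref{th:main}. The rotation $(x,y)\mapsto(-x,-y)$
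preserves $S$ and $\lambda$, and replaces $(a(x),b(x))$ by $(-b(-x),-a(-x))$. It
preserves (i)--(iii). So, among the crossings with both endpoints on one side, we
need only consider those ending on $\{y=-1\}$.

\begin{quote}
{\bf Claim 1:} {\em $\Phi_f(C)<L(C)$ for every unit arc $C$ if and only if (ii) and
(iii) hold.}
\end{quote}

A unit arc joining the two sides is a semicircle with endpoints $(x,\pm1)$. It has
length $\pi$ and $\int_C\lambda=\pi/2$. Thus $\Phi_f(C)=\pm(a(x)+b(x))+\pi/2$,
according to its direction. These arcs give (ii).

A unit arc with both endpoints on $\{y=-1\}$ runs from $(x+\ell,-1)$ to $(x,-1)$.
It has length $2\alpha\leq\pi$, where $\ell=2\sin\alpha$. Together with its chord it
encloses the area $\alpha-\sin\alpha\cos\alpha$, so
$\int_C\lambda=\alpha-\sin\alpha\cos\alpha-\ell$. Therefore
\[
L(C)-\Phi_f(C)=m(\ell)-\big(b(x+\ell)-b(x)\big).
\]
These arcs and their rotations give (iii), and the claim follows.

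If the solution exists, then $f$ is admissible, so (ii) and (iii) hold. Moreover,
crossings approaching the segment from $(x,-1)$ to $(x+\ell,-1)$ give
$b(x)-b(x+\ell)+\ell\leq\ell$. This and its rotated version give (i). For the
converse, by Theorem \ref{th:exist} it remains to prove the following.

\begin{quote}
{\bf Claim 2:} {\em If (i)--(iii) hold, then $f$ is weakly admissible.}
\end{quote}

Let $\gamma=(x(t),y(t))$ be a crossing. We must show that
\[
f(\gamma_1)-f(\gamma_0)\leq E(\gamma):=\int_0^1(|\gamma'|+yx')\,dt .
\]
If $\kappa$ is a constant with $|\kappa+y|\leq1$ along $\gamma$, the
Cauchy--Schwarz inequality gives
$|\gamma'|\geq-(\kappa+y)x'+\sqrt{1-(\kappa+y)^2}\,|y'|$. Hence
\begin{equation}\label{eq:cal}
E(\gamma)\geq\kappa\big(x(0)-x(1)\big)
+\int_0^1\sqrt{1-(\kappa+y)^2}\,|y'|\,dt .
\end{equation}

If $\gamma$ joins the two sides, taking $\kappa=0$ gives $E(\gamma)\geq\pi/2$. By
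(i), for any $s,s'\in\R$ the number $a(s)+b(s')$ lies between $(a+b)(s)$ and
$(a+b)(s')$. So $|f(\gamma_1)-f(\gamma_0)|<\pi/2$ by (ii).

Suppose that both endpoints lie on $\{y=-1\}$, and put $\ell=x(0)-x(1)$. If
$\ell\leq0$, then $f(\gamma_1)-f(\gamma_0)\leq0\leq E(\gamma)$. If $\ell>0$, choose
$\kappa=1-\max y\in\,]0,2[$. The path climbs to its highest point and comes back,
so (\ref{eq:cal}) gives
\[
E(\gamma)\geq P(\kappa):=\kappa\ell+2\int_{\kappa-1}^1\sqrt{1-s^2}\,ds .
\]
Here $P(0)=\pi$ and $P'(\kappa)=\ell-2\sqrt{1-(\kappa-1)^2}$. If $\ell\geq2$, then
$P\geq\pi$ on $[0,2]$. If $\ell=2\sin\alpha<2$, the minimum of $P$ is attained at
$0$ or at $1+\cos\alpha$, and $P(1+\cos\alpha)=m(\ell)$.

On the other hand, $f(\gamma_1)-f(\gamma_0)=b(x(1)+\ell)-b(x(1))$. By (i) this is at
most the corresponding increment of $a+b$, so it is less than $\pi$ by (ii). When
$\ell<2$ it is also less than $m(\ell)$, by (iii). This proves the claim and the
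theorem.
\end{proof}

By (\ref{eq:angle}), $a'=1-\cos\theta$ on the upper side and $b'=1-\cos\theta$ on
the lower one. Since $m(\ell)>\ell$, condition (iii) is automatic when
$0\leq\theta\leq\pi/2$. For such angles there is an interval of solutions if
$\int_{\partial S}(1-\cos\theta)\,ds<\pi$, at most one solution if this integral
equals $\pi$, and none if it is larger.

\begin{corollary}\label{co:slope}
For every solution $u$ on $S$, the limits $\mu_\pm=\lim_{x\to\pm\infty}u_x(x,0)$
exist in $[-\infty,+\infty]$, and $\mu_-\leq\mu_+$. Equality holds if and only if
the graph of $u$ is a cylinder. Every pair $\mu_-<\mu_+$ occurs.
\end{corollary}

\begin{proof}
Let $c_\pm=\frac2\pi\lim_{x\to\pm\infty}(a+b)\in[-1,1]$. We first show that
\begin{equation}\label{eq:slope}
\lim_{x\to\pm\infty}Tu(x,0)=(c_\pm,0).
\end{equation}
By the rotation used above, it suffices to treat $+\infty$. Take $t_k\to+\infty$
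and put $u_k(x,y)=u(x+t_k,y)$. Note that $c_+>-1$ by (i) and (ii).

If $c_+<1$, the data $a(\cdot+t_k)$ and $b(\cdot+t_k)$ converge to those of the
cylinder with $c=c_+$. Then (\ref{eq:slope}) follows from Theorem \ref{th:main}.

If $c_+=1$, let $C$ be the unit arc from $(-1,-1)$ to $(-1,1)$. It passes through
the origin $O$, and $\int_C\omega_{u_k}\to\pi=L(C)$. By (\ref{eq:flux}), the flux
through every subarc of $C$ tends to its length. Suppose that $Tu_k(O)\to e$ along
a subsequence. Proposition \ref{pro:div}(a) excludes $|e|<1$. So $|e|=1$, and part
(b) gives a second arc $C'$ through $O$ satisfying (\ref{eq:null}).

Follow $C$ for a length $\varepsilon$ up to $O$, and then $C'$ for a length
$\varepsilon$. The flux through this path tends to $2\varepsilon$. Comparing the
path with its chord by Stokes' theorem, we get
\[
2\varepsilon\leq\varepsilon\,|(1,0)+e|+O(\varepsilon^2).
\]
Hence $e=(1,0)$, and (\ref{eq:slope}) is proved.

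It follows that $\mu_\pm=c_\pm/\sqrt{1-c_\pm^2}$, with infinite values when
$|c_\pm|=1$. Since $a$ and $b$ are nondecreasing, $\mu_-\leq\mu_+$, with equality
exactly when both functions are constant. By Section \ref{sec:ex} and uniqueness,
this means that the graph is a cylinder.

Finally, given $c_-<c_+$ in $[-1,1]$, take $b=0$ and let $a$ be a strictly
increasing $1$-Lipschitz function with limits $c_\pm\pi/2$. Theorem \ref{th:strip}
provides a solution with the required slopes.
\end{proof}

\end{document}
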